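\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sd}{\mathbin{\Delta}}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}

\title{A short proof of the existence of the anchored isoperimetric profile in supercritical bond percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

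\begin{document}
\maketitle

\noindent\textbf{Abstract}: Consider supercritical bond percolation on $\Z^d$, $d\geq2$, with the origin conditioned to lie in the infinite cluster. Let $\varphi_n$ be the least ratio of open boundary to volume among the connected subsets of this cluster that contain the origin and have at most $n^d$ vertices. Dembin proved that $n\varphi_n$ has a deterministic limit and that the optimal sets approach a Wulff crystal. We give a short proof of both results. A summation by parts against a stationary divergence-free flow replaces the localization, compactness and covering arguments of the original proof. We also find the exact speed, $n^{1-1/d}$, of the lower large deviations of $n\varphi_n$.

\section{Introduction}

An isoperimetric problem asks how small the boundary of a set of given volume can be. In $\R^d$, suppose that a boundary element with outer unit normal $v$ costs $\beta(v)$, where $\beta$ is a norm. The quantity to minimize is then the surface energy
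\[
\cI(E)=\int_{\partial E}\beta(n_E(x))\,d\cH^{d-1}(x)\,,
\]
where $n_E$ is the outer unit normal and $\cH^{d-1}$ is the Hausdorff measure. As Wulff \cite{Wulff} predicted and Taylor \cite{Taylor} proved, the minimizers are the translates of a dilate of the convex body
\[
K=\{\xi\in\R^d:\ \xi\cdot v\leq\beta(v)\text{ for all }v\in\R^d\}\,.
\]

On a graph one counts boundary edges instead, and the least ratio of boundary to volume is the Cheeger constant. The graph studied here is the infinite cluster $\cC_\infty$ of bond percolation on $\Z^d$, with $d\geq2$ and $p>p_c(d)$. The Cheeger constant of its giant component in $[-n,n]^d$ has order $1/n$ \cite{BM,MR,BBHK,Pete}, and isoperimetric bounds of the correct order are now known for supercritical clusters on all transitive graphs \cite{DLRSV}. Benjamini conjectured that $n$ times this Cheeger constant converges. With the boundary counted in the whole of $\cC_\infty$, convergence was established by Biskup, Louidor, Procaccia and Rosenthal \cite{BLPR} for $d=2$, and by Gold \cite{Gold} for $d\geq3$.

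In the anchored problem the sets are not confined to $[-n,n]^d$. For $H\subset\Z^d$, let $\partial H$ be the set of edges with exactly one endpoint in $H$, and let $\partial^oH$ be the set of those that are open. Call $H$ \emph{valid} if it is a connected subset of the graph $\cC_\infty$ with $0\in H$ and $|H|\leq n^d$. On the event $\{0\in\cC_\infty\}$, the anchored isoperimetric profile is
\[
\varphi_n=\min\left\{\frac{|\partial^oH|}{|H|}:\ H\text{ valid}\right\},
\]
and $\cG_n$ denotes the set of minimizers. From now on, $\beta$ is the flow constant of the percolation, a norm whose definition is recalled in Section~\ref{s:norm}. Let $\theta=\Prb(0\in\cC_\infty)$ and $\Prb_0=\Prb(\,\cdot\mid0\in\cC_\infty)$. The Wulff crystal $W$ is the dilate of $K$ with Lebesgue measure $\cL^d(W)=1/\theta$.

Our purpose is to give a short proof of the two main theorems of Dembin \cite{Dembin}. In the plane, the existence of the limit and of a limit shape goes back to \cite{BLPR}.

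\begin{thm}\label{t:main}
Let $d\geq2$ and $p>p_c(d)$. Then $\lim_{n\to\infty}n\varphi_n=\cI(W)$, $\Prb_0$-almost surely.
\end{thm}

\begin{thm}\label{t:shape}
Let $d\geq2$, $p>p_c(d)$ and $\ep>0$. There are $C,c>0$ such that, for all $n\geq1$,
\[
\Prb_0\left[\max_{G\in\cG_n}\inf_{x\in\R^d}\frac1{n^d}\big|G\sd\big(n(x+W)\cap\cC_\infty\big)\big|\geq\ep\right]\leq Ce^{-cn^{1-1/d}}\,.
\]
\end{thm}

By the Borel--Cantelli lemma, Theorem~\ref{t:main} reduces to two deviation bounds.

\begin{thm}\label{t:upper}
Let $d\geq2$, $p>p_c(d)$ and $\ep>0$. There are $C,c>0$ such that, for all $n\geq1$,
\[
\Prb_0\big[n\varphi_n\geq(1+\ep)\cI(W)\big]\leq Ce^{-cn}\,.
\]
\end{thm}

This is the easier half. As in \cite{Gold,Dembin}, we prove it by placing minimal cutsets along the faces of a polytope close to $W$.

\begin{thm}\label{t:lower}
Let $d\geq2$, $p>p_c(d)$ and $\ep>0$. There are $C,c>0$ such that, for all $n\geq1$,
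\[
\Prb_0\big[n\varphi_n\leq(1-\ep)\cI(W)\big]\leq Ce^{-cn^{1-1/d}}\,.
\]
\end{thm}

\begin{rk}
In \cite{Dembin}, Theorems~\ref{t:shape} and~\ref{t:lower} have the smaller exponent $1-3/(2d)$, and the correct order in Theorem~\ref{t:lower} is left open. Remark~\ref{r:sharp} shows that $1-1/d$ is optimal there.
\end{rk}

The proof of Theorems~\ref{t:shape} and~\ref{t:lower} in \cite{Dembin} first smooths the boundary of a minimizer by Zhang's construction \cite{Zhang}. It then follows the scheme of \cite{Cerf}: it localizes the set in finitely many balls, uses the compactness of sets of bounded perimeter, and covers their reduced boundaries by almost flat pieces. On each piece it applies a deviation estimate of Cerf and Th\'eret \cite{CTlower}.

We argue by duality instead. Every $\xi\in K$ is the mean of a stationary divergence-free flow carried by the open edges (Proposition~\ref{p:flow}). Let $A$ be a set with $|\partial A|=O(n^{d-1})$, and let $u$ be a mollification of its rescaled indicator function. Summing by parts against these flows bounds $\beta(\nabla u)$, at every point, by the local density of $\partial^oA$ plus a constant (Lemma~\ref{l:local}). By the coarea formula, some level set of $u$ then has surface energy at most $n^{1-d}|\partial^oA|+\ep$, and Wulff's inequality applies to it. Since the bound is pointwise, it does not matter how spread out $A$ is. To pass from a valid set to such a set $A$, we add the small clusters nearby and erase the short contours (Proposition~\ref{p:tame}).

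From percolation theory we use only the definition of the norm $\beta$ and two classical estimates on boxes, \eqref{e:P1} and \eqref{e:P2} below, all of which are also used in \cite{Dembin}. We do not need Zhang's construction, any isoperimetric inequality for $\cC_\infty$, or any large deviation theorem for maximal flows.

Several of our ingredients are borrowed. Testing against divergence-free fields is a standard device in homogenization; see \cite{JKO}, and \cite{ChTh} for periodic surface energies. Continuum flows with values in $K$ appear in the limit theorems of Garet \cite{Garet} and of Cerf and Th\'eret \cite{CTstream}. The block argument in Proposition~\ref{p:tame} descends from Kesten and Zhang \cite{KZ} and Pete \cite{Pete}, its parity argument is that of Tim\'ar \cite{Timar}, and the idea of discarding only the small holes is Gold's \cite{Gold}. Bounds on the size of cutsets were combined with concentration inequalities in \cite{Zhang,RT}.

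Section~\ref{s:defs} collects notation and the results that we quote. Section~\ref{s:norm} recalls the norm and constructs the flows. Theorem~\ref{t:upper} is proved in Section~\ref{s:upper}. Section~\ref{s:cont} turns a valid set into a smooth subset of $\R^d$, and Section~\ref{s:lower} deduces Theorems~\ref{t:shape} and~\ref{t:lower}.

\section{Definitions and useful results}\label{s:defs}

We fix $d\geq2$ and $p>p_c(d)$, and write $I=\cI(W)$. The positive constants $C,c$ may change from line to line. They may depend on $d$, $p$ and the parameters fixed in a statement or its proof, but never on $n$. The constants $C_d,c_d$ depend only on $d$. Since $C$ can be increased, we may always assume that $n$ is large. Since $\Prb_0\leq\Prb/\theta$, it suffices to bound exceptional events under $\Prb$.

\subsection{Geometric notation}

Distances and diameters refer to the sup norm unless they are called Euclidean. Let $\be_1,\dots,\be_d$ be the canonical basis. For an edge $e=\langle x,x+\be_i\rangle$ we put $e^+=x+\be_i$. We set $\omega(e)=1$ if $e$ is open and $\omega(e)=0$ otherwise, and we define the shifts by $(T_x\omega)(e)=\omega(e+x)$. Let
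\[
\Lambda_n=[-2n^d,2n^d]^d\cap\Z^d\,,\qquad
\cA_n(M)=\{A\subset\Z^d\text{ finite}:\ |\partial A|\leq Mn^{d-1}\}\,.
\]
The rescaled version of $A\subset\Z^d$ is $[A]_n=n^{-1}(A+[0,1)^d)$. Every finite $A\subset\Z^d$ satisfies the lattice isoperimetric inequality
\begin{equation}\label{e:iso}
|A|\leq|\partial A|^{d/(d-1)}\,.
\end{equation}

For a finitely supported $f:\Z^d\to\R$, let $D_if(x)=f(x+\be_i)-f(x)$ and $\|Df\|_1=\sum_{i,x}|D_if(x)|$. Thus $\|D\ind_A\|_1=|\partial A|$. For a bounded $g:\Z^d\to\R$ and an integer $r\geq1$, let $g^{(r)}(x)$ be the average of $g$ over $x+\{0,\dots,r-1\}^d$. Then
\begin{equation}\label{e:avg}
\Big|\sum_xf(x)g(x)\Big|\leq\sum_x|f(x)|\,|g^{(r)}(x)|+r\|g\|_\infty\|Df\|_1\,.
\end{equation}
Indeed, for $z\in\{0,\dots,r-1\}^d$, the sum $\sum_xf(x)(g(x)-g(x+z))$ equals $\sum_xg(x)(f(x)-f(x-z))$, which is at most $r\|g\|_\infty\|Df\|_1$ in absolute value. Averaging over $z$ gives \eqref{e:avg}.

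\subsection{Surface energy}

Since $\beta$ is a norm, $\beta(v)=\max_{\xi\in K}\xi\cdot v$. On convex bodies $\cI$ is a multiple of a mixed volume, so it is nondecreasing under inclusion. If $u\in C_c^\infty(\R^d)$, then by Sard's theorem $\{u>t\}$ has a smooth boundary for almost every $t>0$, and the coarea formula gives
\begin{equation}\label{e:coarea}
\int_s^{s'}\cI(\{u>t\})\,dt=\int_{\{s<u<s'\}}\beta(\nabla u)\,d\cL^d\qquad(0<s<s')\,.
\end{equation}

We use Wulff's inequality in the form given by Figalli, Maggi and Pratelli \cite[Theorem 1.1]{FMP}. Let $E$ be a bounded open set with smooth boundary, and suppose that $a=\theta\cL^d(E)>0$. Then
\begin{equation}\label{e:wulff}
\cI(E)\geq I\,a^{1-1/d}\big(1+c_d\,\alpha(E)^2\big)\,,\qquad
\alpha(E)=\inf_{x\in\R^d}\frac{\cL^d\big(E\sd(x+a^{1/d}W)\big)}{\cL^d(E)}\,.
\end{equation}
The term $\alpha(E)$ is needed only for Theorem~\ref{t:shape}. The qualitative stability statement used in \cite{Dembin} would serve equally well.

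\subsection{Probabilistic estimates}

A \emph{$k$-block} is a set $B=kz+\{0,\dots,k-1\}^d$ with index $z\in\Z^d$. Two blocks are adjacent if their indices are at distance $1$. Let $B^+$ be the cube of side $11k$ formed by the vertices within distance $5k$ of $B$. A \emph{cluster of $B^+$} is an open cluster of the configuration restricted to $B^+$. For every $\delta>0$ there are $C,c>0$ such that, for all $k\geq1$,
\begin{gather}
\Prb\big[\,\big||\cC_\infty\cap B|-\theta k^d\big|>\delta k^d\,\big]\leq Ce^{-ck}\,,\label{e:P1}\\
\Prb\big[B^+\text{ has two distinct clusters of diameter at least }k\big]\leq Ce^{-ck}\,.\label{e:P2}
\end{gather}
See \cite{DS,Pisztora} for \eqref{e:P1}, and \cite{PP,Pisztora} or \cite[Section 7.4]{Grimmett} for \eqref{e:P2}.

Call $B$ \emph{good} if $B^+$ has exactly one cluster of diameter at least $k$, and this cluster meets $B$. We denote this cluster by $\cC(B)$. Otherwise $B$ is \emph{bad}. This depends only on the edges inside $B^+$.

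\begin{lem}\label{l:good}
A $k$-block $B$ is bad with probability at most $Ce^{-ck}$. If $B$ is good, then $\cC(B)$ contains every vertex within distance $4k$ of $B$ whose open cluster in $\Z^d$ has diameter at least $k$.
\end{lem}

\begin{proof}
If $x$ is such a vertex, its cluster inside $x+[-k,k]^d$ already has diameter at least $k$, and it lies in $B^+$. This proves the second claim. It also shows that $B$ is good whenever $B$ meets $\cC_\infty$ and the event in \eqref{e:P2} fails. The first claim thus follows from \eqref{e:P1} and \eqref{e:P2}.
\end{proof}

\begin{lem}\label{l:density}
Let $M,\ep>0$. With probability at least $1-Ce^{-cn}$, every $A\in\cA_n(M)$ contained in $\Lambda_n$ satisfies $\big||A\cap\cC_\infty|-\theta|A|\big|\leq\ep n^d$.
\end{lem}

\begin{proof}
Let $\delta=\ep/(M^{d/(d-1)}+M)$, $r=\lfloor\delta n\rfloor$ and $g=\ind_{\cC_\infty}-\theta$. By \eqref{e:P1}, translation invariance and a union bound, $|g^{(r)}|\leq\delta$ on $\Lambda_n$ with the stated probability. Now apply \eqref{e:avg} to $f=\ind_A$ and bound $|A|$ by \eqref{e:iso}.
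\end{proof}

Finally, we recall Talagrand's inequality for convex Lipschitz functions \cite{Talagrand}, \cite[Corollary 4.10 and Proposition 1.8]{Ledoux}. Let $F$ be a finite set of edges. Let $X<\infty$ be the supremum of a deterministic family of affine functions $b+\sum_{e\in F}a_e\omega(e)$, each with $\sum_ea_e^2\leq L^2$. Then, with universal constants,
\begin{equation}\label{e:tal}
\Prb\big[|X-\E X|\geq t\big]\leq Ce^{-ct^2/L^2}\qquad(t>0)\,.
\end{equation}

\section{The norm and its stationary flows}\label{s:norm}

Let $S$ be a \emph{hyperrectangle}, that is, a closed $(d-1)$-dimensional rectangle in $\R^d$, and let $v$ be a unit normal to $S$. Put $\cyl(S,h)=\{x+tv:x\in S,\,|t|\leq h\}$. Consider the vertices of this cylinder that have a neighbour outside it. Those with $t<0$ form its \emph{lower boundary}, and those with $t>0$ its \emph{upper boundary}. A \emph{cutset} is a set of edges of the cylinder that meets every path in the cylinder from the lower to the upper boundary. Let $\tau(S,h)$ be the least number of open edges in a cutset. Whenever $h(n)\to\infty$, the limit
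\begin{equation}\label{e:beta}
\beta(v)=\lim_{n\to\infty}\frac{\E\,\tau(nS,h(n))}{\cH^{d-1}(nS)}
\end{equation}
exists and depends only on $v$, and its homogeneous extension is a norm \cite{RT,CTlln}. This is the norm denoted by $\beta_p$ in \cite{Dembin}.

A \emph{stationary flow} is a vector $J=(J_1,\dots,J_d)$ of measurable functions of $\omega$ such that, almost surely,
\[
|J_i|\leq\omega(\langle0,\be_i\rangle)\ \text{ for all }i\,,\qquad
\dive J:=\sum_{i=1}^d(J_i-J_i\circ T_{-\be_i})=0\,.
\]
We write $J_i(x)=J_i(T_x\omega)$ for the amount sent from $x$ to $x+\be_i$. By summation by parts, almost surely every finitely supported $f$ satisfies
\begin{equation}\label{e:divfree}
\sum_{i,x}J_i(x)D_if(x)=0\,.
\end{equation}

\begin{prop}\label{p:flow}
For every $\xi\in K$ there is a stationary flow $J$ with $\E J=\xi$.
\end{prop}

\begin{proof}
The stationary flows form a bounded, closed, convex subset of $L^2(\Prb)^d$, which is therefore weakly compact. So their means form a compact convex subset of $\R^d$. By the separation theorem, it suffices to find, for each unit vector $v$, a stationary flow with $v\cdot\E J\geq\beta(v)$.

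Let $S$ be a hyperrectangle of unit area normal to $v$. Let $h=\sqrt n$, $Z=\cyl(nS,h)\cap\Z^d$ and $\tau=\tau(nS,h)$, so that $|Z|\sim2hn^{d-1}$. By Menger's theorem, $Z$ contains $\tau$ edge-disjoint open paths from the lower to the upper boundary. Choose them by a deterministic rule, and let $j_i(x,\omega)\in\{-1,0,1\}$ be the signed number of their steps from $x$ to $x+\be_i$. Average this flow over translations:
\[
J^n(\omega)=\frac1{|Z|}\sum_{x\in Z}j(x,T_{-x}\omega)\,.
\]
Then $|J^n_i|\leq\omega(\langle0,\be_i\rangle)$, and
\[
\dive J^n(\omega)=\frac1{|Z|}\sum_{x\in\Z^d}\sum_{i=1}^d\big(j_i(x,T_{-x}\omega)-j_i(x-\be_i,T_{-x}\omega)\big)\,.
\]
Only the endpoints of the paths contribute to the divergence of $j$. Translation invariance therefore gives $\E|\dive J^n|\leq2\E\tau/|Z|$, which tends to $0$.

Next, $\sum_xj(x,\omega)$ is the sum of the displacements of the paths. Every path makes positive progress in the direction $v$. At most $Cn^{d-2}h$ of them have an endpoint within Euclidean distance $1$ of the lateral sides of the cylinder, and each of the others progresses by at least $2h-2$. Hence, by \eqref{e:beta},
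\[
v\cdot\E J^n\geq\frac{(2h-2)(\E\tau-Cn^{d-2}h)}{|Z|}\longrightarrow\beta(v)\,.
\]
Any weak limit point of $(J^n)$ in $L^2(\Prb)^d$ is the required flow.
\end{proof}

\section{Upper large deviations}\label{s:upper}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Fix $\delta\in(0,1/6)$ and a convex polytope $P$ with $(1-3\delta)W\subset P\subset(1-2\delta)W$. Then $\cI(P)\leq I$. Choose finitely many disjoint hyperrectangles $S_j$, each in the relative interior of a facet of $P$, such that the closure $R$ of $\partial P\setminus\bigcup_jS_j$ satisfies $\cH^{d-1}(R)\leq\delta$. Orient them by the outer normals of $P$.

\medskip\noindent\textbf{Step (i): the boundary.}
There is a constant $h\geq2$ such that $Y_n=\sum_j\tau(nS_j,h)$ satisfies $\E Y_n\leq(I+\delta)n^{d-1}$ for all large $n$. Otherwise this bound would fail along pairs $(n_h,h)$ with $n_2<n_3<\cdots$, contradicting \eqref{e:beta} for $h(n)=\max\{h:n_h\leq n\}$. For large $n$, the cylinders $Z_j=\cyl(nS_j,h)$ are disjoint, and $nP\cap Z_j$ is the lower half of $Z_j$. They contain at most $Cn^{d-1}$ edges. So \eqref{e:tal}, applied to $-Y_n$, shows that $Y_n\leq(I+2\delta)n^{d-1}$ with probability at least $1-Ce^{-cn^{d-1}}$.

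Let $\Gamma_j$ be a cutset achieving $\tau(nS_j,h)$. Define $A\subset\Z^d$ as follows. Outside the cylinders, $A$ agrees with $nP$. Inside $Z_j$, it consists of the vertices joined to the lower boundary by a path in $Z_j$ that avoids $\Gamma_j$. Then $A$ also agrees with $nP$ on the lower and upper boundaries of $Z_j$, and every edge of $\partial A$ contained in $Z_j$ belongs to $\Gamma_j$.

Consider an edge $e$ that is contained in no $Z_j$ and lies at Euclidean distance more than $1$ from $nR$. The segment $e$ does not meet $n\partial P$, since a point of intersection would lie in some $nS_j$ and its Euclidean unit ball would lie in $Z_j$. Each endpoint of $e$ is therefore outside the cylinders or on a lower or upper boundary. So $A$ agrees with $nP$ at both endpoints, and $e\notin\partial A$.

The set $R$ is polyhedral with area at most $\delta$, so for large $n$ at most $C_d\delta n^{d-1}$ edges lie within Euclidean distance $1$ of $nR$. With the probability above, we obtain
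\begin{equation}\label{e:upbd}
|\partial^oA|\leq(I+2\delta+C_d\delta)\,n^{d-1}\,.
\end{equation}

\noindent\textbf{Step (ii): the volume.}
Suppose that $0\in\cC_\infty$, and let $H$ be the set of vertices joined to $0$ by an open path in $A$. Then $\partial^oH\subset\partial^oA$. Write $W_n(t)=tnW\cap\Z^d$. For large $n$ we have $W_n(1-4\delta)\subset A\subset W_n(1-\delta)$.

Take $\delta'>0$ with $[-6\delta',6\delta']^d\subset\delta W$, and let $k=\lfloor\delta'n\rfloor$. Consider the $k$-blocks $B$ whose cube $kz+[0,k]^d$ meets $(1-5\delta)nW$. They form a connected family of bounded size, and each satisfies $B^+\subset W_n(1-4\delta)$. By Lemma~\ref{l:good}, they are all good with probability at least $1-Ce^{-cn}$. In that case, the same lemma shows that $\cC(B)\supset\cC_\infty\cap B$, and that $\cC(B)$ meets $\cC(B')$ when $B$ and $B'$ are adjacent. Hence
\[
\cC_\infty\cap W_n(1-5\delta)\subset H\subset\cC_\infty\cap W_n(1-\delta)\,.
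\]
We have $\theta|W_n(t)|\sim t^dn^d$, and $|\partial W_n(t)|\leq Cn^{d-1}$ by convexity. So Lemma~\ref{l:density} gives $(1-6\delta)^dn^d\leq|H|\leq n^d$, outside an event of probability at most $Ce^{-cn}$. Then $H$ is valid, and \eqref{e:upbd} yields
\[
n\varphi_n\leq\frac{I+2\delta+C_d\delta}{(1-6\delta)^d}\,.
\]
For small $\delta$ this is less than $(1+\ep)I$.
\end{proof}

\section{Construction of a continuous set}\label{s:cont}

\subsection{Reducing the closed boundary}

A valid set with few open boundary edges may have a great many closed ones. The next proposition removes this obstacle.

\begin{prop}\label{p:tame}
There is $\kappa=\kappa(d,p)$ such that, for every $\ep>0$, the following holds with probability at least $1-Ce^{-cn^{1-1/d}}$. For every valid $H$ there is $A\subset\Lambda_n$ with
\[
\partial^oA\subset\partial^oH\,,\qquad|\partial A|\leq\kappa|\partial^oH|\,,\qquad|H\sd(A\cap\cC_\infty)|\leq\ep n|\partial^oH|\,.
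\]
\end{prop}

\begin{proof}
\textbf{Step (i): the event.}
Let $q$ be the probability that a $k$-block is bad. Blocks whose indices are congruent modulo $11$ are good or bad independently. So, among $l$ given blocks, at least half are bad with probability at most $2^lq^{l/(2\cdot11^d)}$. A given block belongs to at most $C_d^l$ connected families of $l$ blocks. By Lemma~\ref{l:good}, we may fix $k=k(d,p)$ such that $2C_dq^{1/(2\cdot11^d)}\leq1/2$.

Let $s=(\ep n)^{1-1/d}$. We work on the event that, in every connected family of at least $s/(dk^d)$ blocks that meets $\Lambda_n$, at least half of the blocks are good. By a union bound, this event fails with probability at most $2|\Lambda_n|2^{-s/(dk^d)}\leq Ce^{-cn^{1-1/d}}$.

Attach each edge $e$ to the block containing $e^+$, and call $e$ good if this block is good. Exactly $dk^d$ edges are attached to each block.

\medskip\noindent\textbf{Step (ii): adding small clusters.}
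Let $A_0$ be the union of $H$ and of all the open clusters of diameter less than $k$ that come within distance $k$ of $H$. Then
\[
A_0\cap\cC_\infty=H\,,\qquad\partial^oA_0=\partial^oH\,.
\]
Since $H\subset[-n^d,n^d]^d$, the set $A_0$ and its neighbours lie in $\Lambda_n$ for large $n$.

Let $\langle x,y\rangle$, with $x\in A_0$ and $y\notin A_0$, be attached to a good block $B$. We claim that $B^+$ contains an edge of $\partial^oH$. Suppose not. As $x\in A_0$, some vertex of $H$ lies within distance $2k$ of $B$. It belongs to $\cC(B)$ by Lemma~\ref{l:good}, and therefore $\cC(B)\subset H$. Since $\cC(B)$ meets $B$, the vertex $y$ is within distance $k$ of $H$. If the cluster of $y$ has diameter less than $k$, then $y\in A_0$ by definition. Otherwise $y\in\cC(B)\subset H$ by Lemma~\ref{l:good}. Both cases contradict $y\notin A_0$, which proves the claim.

An edge lies in at most $11^d$ of the cubes $B^+$. Hence
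\begin{equation}\label{e:goodedges}
\big|\{e\in\partial A_0:\ e\text{ is good}\}\big|\leq11^d\,dk^d\,|\partial^oH|\,.
\end{equation}

\noindent\textbf{Step (iii): erasing short contours.}
Declare two edges adjacent if they are sides of a common unit square, and call the connected components of $\partial A_0$ \emph{contours}. A unit square has an even number of sides in $\partial A_0$, and they all belong to the same contour. Every cycle of $\Z^d$ is a sum of unit squares modulo $2$, so it contains an even number of edges of each contour $\gamma$.

Since $\Z^d\setminus\Lambda_n$ is connected, all paths from a vertex $x$ to $\Z^d\setminus\Lambda_n$ therefore cross $\gamma$ with the same parity. Let $V_\gamma\subset\Lambda_n$ be the set of $x$ for which this parity is odd. Then
\[
\partial V_\gamma=\gamma\,,\qquad\ind_{A_0}\equiv\sum_\gamma\ind_{V_\gamma}\pmod2\,.
\]
Call $\gamma$ \emph{long} if $|\gamma|\geq s$, and \emph{short} otherwise. Define $A$ by keeping only the long contours in this sum. Then $\partial A$ is the union of the long contours, and in particular $\partial^oA\subset\partial^oH$.

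The edges of a long contour $\gamma$ are attached to a connected family of at least $|\gamma|/(dk^d)$ blocks. By Step~(i), $\gamma$ contains at least $|\gamma|/(2dk^d)$ good edges. Summing over the long contours and using \eqref{e:goodedges}, we get $|\partial A|\leq\kappa|\partial^oH|$ with $\kappa=2\cdot11^d(dk^d)^2$.

Finally, $H\sd(A\cap\cC_\infty)=(A_0\sd A)\cap\cC_\infty$ is covered by those sets $V_\gamma$, with $\gamma$ short, that meet $\cC_\infty$. Each such $\gamma$ contains an open edge, since $V_\gamma$ is finite. So there are at most $|\partial^oH|$ of them. By \eqref{e:iso}, each satisfies $|V_\gamma|\leq s^{d/(d-1)}=\ep n$.
\end{proof}

\subsection{A pointwise bound on the gradient}

Let $\rho\in C_c^\infty(\R^d)$ be nonnegative, with integral $1$ and support in $[-1,1]^d$. For a finite $A\subset\Z^d$ and $y\in\R^d$, define
\[
u_A(y)=(\rho*\ind_{[A]_n})(y)\,,\qquad
\sigma_A(y)=n^{1-d}\sum_{e\in\partial A}\omega(e)\,\rho(y-e^+/n)\,.
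\]
For a given $A$, the function $u_A$ is deterministic and $\int\sigma_A\,d\cL^d=n^{1-d}|\partial^oA|$. The following lemma is the central step of the proof.

\begin{lem}\label{l:local}
Fix $\rho$ and $M>0$. With probability at least $1-Ce^{-cn^{d-1}}$, every $A\in\cA_n(M)$ contained in $\Lambda_n$ satisfies
\[
\beta(\nabla u_A(y))\leq\sigma_A(y)+1\qquad\text{for all }y\in\R^d\,.
\]
\end{lem}

\begin{proof}
The class $\cA_n(M)$ is invariant under lattice translations. Moreover, the functions $u_A$ with $A\subset\Lambda_n$ are all supported in a fixed union of polynomially many unit cubes. By a union bound, it suffices to show that $\Prb[X_n>1]\leq Ce^{-cn^{d-1}}$, where
\[
X_n=\sup\big\{\beta(\nabla u_A(y))-\sigma_A(y):\ A\in\cA_n(M),\ y\in[0,1]^d\big\}\,.
\]
This is a supremum of affine functions of finitely many variables $\omega(e)$. Since $|\partial A|\leq Mn^{d-1}$, inequality \eqref{e:tal} applies with $L^2=M\|\rho\|_\infty^2n^{1-d}$. It thus remains to prove that $\E X_n\leq1/2$ for large $n$.

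Fix $\xi\in K$, and let $J$ be a stationary flow with mean $\xi$. Given $A\in\cA_n(M)$ and $y\in[0,1]^d$, put
\[
\phi(x)=\rho(y-x/n)\,,\qquad f_i(x)=-n\,\ind_A(x)\,D_i\phi(x)\,.
\]
The functions $f_i$ are supported in $Q_n=[-3n,3n]^d\cap\Z^d$. Since $\rho$ is smooth, $-nD_i\phi(x)$ is within $C/n$ of $\partial_i\rho(y-x/n)$. Hence, uniformly in $A$ and $y$,
\begin{equation}\label{e:fi}
\|f_i\|_\infty\leq C\,,\qquad\|Df_i\|_1\leq Cn^{d-1}\,,\qquad
\Big|\partial_iu_A(y)-n^{-d}\sum_xf_i(x)\Big|\leq\frac Cn\,.
\end{equation}
Apply \eqref{e:divfree} to $\phi\ind_A$, using the product rule
\[
D_i(\phi\ind_A)(x)=\ind_A(x)D_i\phi(x)+\phi(x+\be_i)D_i\ind_A(x)\,.
\]
As $\phi\geq0$ and $|J_i(x)|\leq\omega(\langle x,x+\be_i\rangle)$, we get
\begin{equation}\label{e:parts}
n^{-d}\sum_{i,x}J_i(x)f_i(x)=n^{1-d}\sum_{i,x}J_i(x)\,\phi(x+\be_i)\,D_i\ind_A(x)\leq\sigma_A(y)\,.
\end{equation}
We now replace $J$ by its mean on the left-hand side. Apply \eqref{e:avg} to $f_i$ and $g_i(x)=\xi_i-J_i(x)$, with $r=\lceil\sqrt n\,\rceil$. Together with \eqref{e:fi} and \eqref{e:parts}, this gives
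\[
\xi\cdot\nabla u_A(y)-\sigma_A(y)\leq R_n(\xi):=Cn^{-d}\sum_{i=1}^d\sum_{x\in Q_n}|g_i^{(r)}(x)|+\frac{Cr}n\,.
\]
The variable $R_n(\xi)$ depends neither on $A$ nor on $y$. The expectation $\E|g_i^{(r)}(x)|$ does not depend on $x$, and it tends to $0$ by the mean ergodic theorem. So $\E R_n(\xi)\to0$.

The vectors $\nabla u_A(y)$ have Euclidean length at most $\|\nabla\rho\|_{L^1}$. A sufficiently fine finite net $\Xi\subset K$, independent of $n$, therefore satisfies $\beta(\nabla u_A(y))\leq\max_{\xi\in\Xi}\xi\cdot\nabla u_A(y)+1/4$ for all $A$ and $y$. Thus $X_n\leq1/4+\sum_{\xi\in\Xi}R_n(\xi)$ almost surely, and $\E X_n\leq1/2$ for large $n$.
\end{proof}

\subsection{Choice of a level set}

The additive constant in Lemma~\ref{l:local} does no harm, because we only integrate it over a set of small measure.

\begin{prop}\label{p:smooth}
Let $M,\ep>0$. With probability at least $1-Ce^{-cn^{d-1}}$, for every $A\in\cA_n(M)$ contained in $\Lambda_n$ there is a bounded open set $E$ with smooth boundary, possibly empty, such that
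\[
\cL^d(E\sd[A]_n)\leq\ep\,,\qquad\cI(E)\leq n^{1-d}|\partial^oA|+\ep\,.
\]
\end{prop}

\begin{proof}
Let $\eta\in(0,1/2)$, choose $\rho$ supported in $[-\eta^2,\eta^2]^d$, and work on the event of Lemma~\ref{l:local}. Moving one coordinate at a time, we see that
\[
\cL^d\big(([A]_n+z)\sd[A]_n\big)\leq\|z\|_\infty\,n^{1-d}|\partial A|\qquad(z\in\R^d)\,.
\]
Hence $\|u_A-\ind_{[A]_n}\|_{L^1}\leq M\eta^2$, and the set $U=\{|u_A-\ind_{[A]_n}|\geq\eta\}$ has measure at most $M\eta$. Since $U$ contains $\{\eta<u_A<1-\eta\}$, formula \eqref{e:coarea} gives
\[
\int_\eta^{1-\eta}\cI(\{u_A>t\})\,dt\leq\int_U(\sigma_A+1)\,d\cL^d\leq n^{1-d}|\partial^oA|+M\eta\,.
\]
So there is $t\in(\eta,1-\eta)$ such that $E=\{u_A>t\}$ has a smooth boundary and
\[
\cI(E)\leq\frac{n^{1-d}|\partial^oA|+M\eta}{1-2\eta}\leq n^{1-d}|\partial^oA|+\frac{3M\eta}{1-2\eta}\,.
\]
Moreover $E\sd[A]_n\subset U$. It remains to take $\eta$ so small that $3M\eta/(1-2\eta)\leq\ep$.
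\end{proof}

\section{Lower large deviations and shape theorem}\label{s:lower}

\begin{proof}[Proof of Theorems~\ref{t:shape} and~\ref{t:lower}]
Let $M=2\kappa I$, and let $\delta\in(0,1)$ be small. In this proof, the constants implicit in $O(\cdot)$ depend only on $d$ and $p$. We work on the event that $n\varphi_n\leq(1+\delta)I$ and that the conclusions of Lemma~\ref{l:density}, Proposition~\ref{p:tame} and Proposition~\ref{p:smooth} hold with $\delta$ in place of $\ep$. By these results and Theorem~\ref{t:upper}, its $\Prb_0$-probability is at least $1-Ce^{-cn^{1-1/d}}$.

Let $G\in\cG_n$, and put
\[
m=n^{-d}|G|\in(0,1]\,,\qquad b=n^{1-d}|\partial^oG|=m\,n\varphi_n\leq2Im\,.
\]
Proposition~\ref{p:tame} provides $A\subset\Lambda_n$ with
\begin{equation}\label{e:A}
|\partial^oA|\leq bn^{d-1}\,,\qquad|\partial A|\leq Mmn^{d-1}\,,\qquad|G\sd(A\cap\cC_\infty)|\leq2I\delta mn^d\,.
\end{equation}
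By \eqref{e:iso}, these bounds imply $m\leq(Mm)^{d/(d-1)}+2I\delta m$. For $\delta\leq1/(4I)$, it follows that $m\geq m_0:=2^{1-d}M^{-d}$.

Since $A\in\cA_n(M)$, Proposition~\ref{p:smooth} provides a set $E$ with $\cL^d(E\sd[A]_n)\leq\delta$ and $\cI(E)\leq b+\delta$. By Lemma~\ref{l:density} and \eqref{e:A},
\[
a:=\theta\cL^d(E)=m+O(\delta)\,.
\]
In particular $a\geq m_0/2$ for small $\delta$. Wulff's inequality \eqref{e:wulff} now gives
\[
1+c_d\,\alpha(E)^2\leq\frac{b+\delta}{I\,a^{1-1/d}}=m^{1/d}\,\frac{n\varphi_n}{I}+O(\delta)\,.
\]
As $m\leq1$ and $n\varphi_n\leq(1+\delta)I$, this inequality has three consequences:
\[
n\varphi_n\geq(1-O(\delta))I\,,\qquad m=1-O(\delta)\,,\qquad\alpha(E)=O(\sqrt\delta)\,.
\]
Taking $\delta$ small in terms of $\ep$, the first one proves Theorem~\ref{t:lower}.

By the other two, $a=1+O(\delta)$ and there is $x\in\R^d$ with $\cL^d([A]_n\sd(x+W))=O(\sqrt\delta)$. Let $A'=n(x+W)\cap\Z^d$. The sets $[A']_n$ and $x+W$ differ only within distance $1/n$ of $x+\partial W$, a region of measure $O(1/n)$. Hence, by \eqref{e:A},
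\[
\big|G\sd(A'\cap\cC_\infty)\big|\leq\big|G\sd(A\cap\cC_\infty)\big|+|A\sd A'|=O\big(\sqrt\delta+1/n\big)\,n^d\,.
\]
For small $\delta$ and large $n$, this is less than $\ep n^d$ for every $G\in\cG_n$, which proves Theorem~\ref{t:shape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For every $\ep>0$, the bounds in Theorems~\ref{t:upper} and~\ref{t:lower} are summable in $n$. The Borel--Cantelli lemma gives the result.
\end{proof}

\begin{rk}\label{r:sharp}
For $p<1$ and $\ep<1$, the probability in Theorem~\ref{t:lower} is at least $e^{-Cn^{1-1/d}}$ for large $n$. This follows from the surgery that Pete \cite{Pete} used to show that his isoperimetric estimate is sharp.

Fix $L$ with $(2/L)^d\leq(1-\ep)I$ and let $N=\lceil Ln^{1/d}\rceil$. Let $H$ be the set of vertices joined to $0$ by an open path in $NW$. By Step~(ii) of Section~\ref{s:upper}, with $N$ in place of $n$ and $\delta=1/12$, we have $|H|\geq(N/2)^d$ with $\Prb_0$-probability at least $1/2$. Take an infinite self-avoiding open path from $0$, and close all the edges of $\partial^oH$ except the one through which this path leaves $H$ for the last time.

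In the new configuration $H$ is valid and $|\partial^oH|=1$, so $n\varphi_n\leq(2/L)^d$. Only edges of the deterministic set $F=\partial(NW\cap\Z^d)$ were changed, and $|F|\leq Cn^{1-1/d}$. The event $\{n\varphi_n\leq(1-\ep)I\}$ therefore has $\Prb_0$-probability at least $\frac12\min(p,1-p)^{|F|}\geq e^{-Cn^{1-1/d}}$.
\end{rk}

\end{document}
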